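\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\G}{G_{d,n}}
\newcommand{\V}{\|V\|}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\title{Quantitative conditions of rectifiability\\ without Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions, expressed as bounds on energies of arbitrary $d$--varifolds $V_i$, for their limit to be rectifiable. A theorem of Buet gave sufficient conditions under uniform Ahlfors regularity.

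\noindent The main step concerns an arbitrary Radon measure $\mu$ in $\R^n$. If its $L^2$ Jones function, normalized by the mass of balls, is finite almost everywhere, then $\mu$ is carried by countably many Lipschitz images of $\R^d$. No density bound, doubling property or absolute continuity is assumed. The statement fails if the integrand is multiplied by a weight that tends to zero at low density or at high density.
\end{abstract}

\tableofcontents

\section*{Introduction}

A bound on the mass is enough to extract a limit from a sequence of $d$--varifolds, but this limit may have no $d$--dimensional structure. Allard's theorem \cite{allard} obtains rectifiability from a bound on the first variations, which point clouds and volumetric discretizations generally do not satisfy. Buet replaced the first variation by a flatness energy cut off at a small scale, and proved the following. Here $1\le d<n$, the set $\Omega\subset\R^n$ is open, and $\V$ is the mass of a varifold $V$.

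\begin{theo}[\cite{buet}]\label{thm_buet}
Let $V_i$ be $d$--varifolds in $\Omega$ with bounded total masses, weakly--$\ast$ converging to $V$, and let $\alpha_i,\alpha_i'\downarrow0$. Suppose that
\begin{enumerate}[(i)]
\item $C_1r^d\le\|V_i\|(B_r(x))\le C_2r^d$ for $\|V_i\|$--almost every $x$ and all $\alpha_i'<r<\dist(x,\R^n\setminus\Omega)$, with $C_1,C_2>0$ independent of $i$;
\item $\displaystyle\sup_i\int\!\!\int_{\alpha_i}^1\frac1{r^d}\int_{B_r(x)\cap\Omega}\Big(\frac{\dist(y-x,P)}r\Big)^2d\|V_i\|(y)\,\frac{dr}r\,dV_i(x,P)<\infty$.
\end{enumerate}
Then $V$ is rectifiable.
\end{theo}

How much of the Ahlfors regularity $(i)$ is needed, and what is the exact condition? We treat in turn a measure, a varifold, and a sequence of varifolds. For a Radon measure $\mu$ in $\Omega$, set $R(x)=\min\big(1,\frac12\dist(x,\R^n\setminus\Omega)\big)$ and
\[
\Theta_\mu(x,r)=\frac{\mu(B_r(x))}{r^d},\qquad
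\beta_\mu(x,r)^2=\inf_L\frac1{\mu(B_r(x))}\int_{B_r(x)}\Big(\frac{\dist(y,L)}r\Big)^2d\mu(y).
\]
The infimum is over affine $d$--planes, and $\beta_\mu(x,r)=0$ if the ball has no mass. For $\alpha\ge0$, the \emph{Jones energy} is
\[
J_\alpha(x,\mu)=\int_{\alpha<r<R(x)}\beta_\mu(x,r)^2\,\frac{dr}r .
\]
We say that $\mu$ is \emph{carried by Lipschitz images} if it vanishes outside a countable union of Lipschitz images of $\R^d$. We call it \emph{$d$--rectifiable} if in addition $\mu\ll\cH^d$.

\begin{itemize}
\item Criteria of this kind for sets go back to Jones \cite{jones}, David and Semmes \cite{DS} and Pajot \cite{pajot}. For measures, the closest results are the following, where $\theta^d_*$ and $\theta^{*d}$ denote the lower and upper densities.

\begin{theo}\label{thm_known}
Let $\mu$ be a Radon measure in $\R^n$. All conditions are meant $\mu$--almost everywhere.
\begin{enumerate}[(a)]
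\item \emph{(Badger--Schul \cite{BS16})} If $\mu\ll\cH^d$, $\theta_*^d>0$ and $J_0<\infty$, then $\mu$ is $d$--rectifiable.
\item \emph{(Edelen--Naber--Valtorta \cite{ENV}; Azzam--Tolsa \cite{AT} when $\theta^{*d}<\infty$)} If $\theta^{*d}>0$, $\theta^d_*<\infty$ and $\int_0^1\Theta_\mu\,\beta_\mu^2\,\frac{dr}r<\infty$, then $\mu$ is $d$--rectifiable.
\item \emph{(Tolsa \cite{tolsa})} If $\mu$ is $d$--rectifiable, then $J_0<\infty$.
\end{enumerate}
\end{theo}

Both sufficient conditions assume that a density is positive, and both exclude singular measures. For $d=1$, general measures were treated by Lerman \cite{lerman} and by Badger and Schul \cite{BS17}, using modified $\beta$ numbers. Martikainen and Orponen \cite{MO} showed that the ordinary numbers, weighted by the inverse of the density, do not suffice. Our first result removes both side conditions from $(a)$, in every dimension.

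\begin{theo}\label{thm_measure}
Let $\mu$ be any Radon measure in $\Omega$. Then the restriction of $\mu$ to $\{J_0(\cdot,\mu)<\infty\}$ is carried by Lipschitz images.
\end{theo}

Together with $(c)$, this shows that $\mu$ is $d$--rectifiable if and only if $\mu\ll\cH^d$ and $J_0<\infty$ almost everywhere. The normalization is optimal: Theorem~\ref{thm_measure} becomes false if $\beta_\mu^2$ is replaced by $w(\Theta_\mu)\beta_\mu^2$, for any bounded weight $w\ge0$ tending to $0$ at $0$ or at $\infty$ (Proposition~\ref{prop_sharp}).

\item For a varifold, the multiplicity and the planes must also be controlled. The height excess with respect to $P\in\G$ is
\[
H_\mu(x,P,r)=\frac1{r^d}\int_{B_r(x)}\Big(\frac{\dist(y-x,P)}r\Big)^2d\mu(y).
\]
A \emph{gauge} is a Borel function $g:(0,1)\to[0,1]$ with $\int_0^1g(r)\frac{dr}r=\infty$. We set
\[
M_\alpha(x,\mu)=\sup_{\alpha<r<R(x)}\Theta_\mu(x,r),\qquad
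E^g_\alpha(x,P,\mu)=\int_{\alpha<r<R(x)}H_\mu(x,P,r)\,g(r)\,\frac{dr}r ,
\]
with $\sup\emptyset=0$. For $g=1$, the second quantity is Buet's averaged height excess, up to the choice of the largest radius.

\begin{theo}\label{thm_static}
A $d$--varifold $V$ in $\Omega$ is rectifiable if and only if, for some gauge $g$,
\[
J_0(x,\V)+M_0(x,\V)+E_0^g(x,P,\V)<\infty\quad\text{for $V$--almost every }(x,P).
\]
\end{theo}

\item Finally, consider a sequence $(V_i)_i$. We call a sequence of Borel functions $f_i\ge0$ on $\Omega\times\G$ \emph{tight} if, for every compact $K\subset\Omega$,
\[
\lim_{t\to\infty}\ \limsup_{i\to\infty}\ V_i\big(\{(x,P):x\in K,\ f_i(x,P)>t\}\big)=0 .
\]
This holds in particular when $\sup_i\int f_i\,dV_i<\infty$.

\begin{theo}\label{thm_dynamic}
Let $V_i$ be $d$--varifolds in $\Omega$ weakly--$\ast$ converging to $V$, and let $\mu_i=\|V_i\|$.
\begin{enumerate}[(1)]
\item If $J_{\alpha_i}(\cdot,\mu_i)$ is tight for some positive $\alpha_i\to0$, then $\V$ is carried by Lipschitz images.
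\item If moreover $M_{\alpha_i}(\cdot,\mu_i)$ and $E^g_{\alpha_i}(\cdot,\cdot,\mu_i)$ are tight for some gauge $g$, then $V$ is rectifiable.
\item Conversely, if $V$ is rectifiable, there are a gauge $g$ and positive $\alpha_i^*\to0$ such that these three sequences are tight whenever $\alpha_i\ge\alpha_i^*$.
\end{enumerate}
\end{theo}
\end{itemize}

Theorem~\ref{thm_buet} is a special case. Indeed, at the scale $\alpha=\max(\alpha_i,\alpha_i')$, assumption $(i)$ gives $M_\alpha\le C_2$ and $J_\alpha\le E^1_\alpha/C_1$. In Theorem~\ref{thm_dynamic} there is no lower density bound, and the upper one is needed only in measure. The planes in $J$ may vary with the scale, and the plane $P$ need only be tested on a sparse set of scales. None of the three conditions can be omitted, as the constant sequences $\mathcal L^n\otimes\delta_P$, $\delta_0\otimes\delta_P$ and $\cH^d_{|T}\otimes\delta_P$ with $T\in\G\setminus\{P\}$ show.

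Most of the work lies in Theorem~\ref{thm_measure}. We build a tree of balls in $\R^n$ and a matching tree of nested discs in $\R^d$. A ball is either \emph{heavy}, and its disc is magnified by $2$, or \emph{light}, and its disc is shrunk by a fixed factor. Light balls have so little mass that almost every point lies on a branch where magnification prevails. The map from discs to balls is then Lipschitz on countably many pieces.

Several ingredients are borrowed. Stopping according to density and angle, and estimating steep balls by the $L^2$ norm of a gradient, come from David and Semmes \cite{DS} and L\'eger \cite{leger}. Balls whose mass lies near a $(d-1)$--plane are singled out in \cite{AT,ENV}. Lipschitz maps are built from nested packings in \cite{BS25}. Here the discs must also respect the mutual distances of the balls, which we arrange with Brenier's transport map.

For singular measures the condition $J_0<\infty$ is not necessary, by the example in \cite{GKS}. We do not solve the problem of characterizing all measures carried by Lipschitz images, which is open for $d\ge2$; see \cite{badger}.

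Section~\ref{sec_facts} gathers the known facts that we use. Section~\ref{sec_static} proves Theorems~\ref{thm_measure} and~\ref{thm_static}. Section~\ref{sec_approx} proves Theorem~\ref{thm_dynamic} and shows that, for discretizations of any rectifiable varifold of finite mass, $\alpha_i$ can be proportional to the mesh size. The appendix proves that the normalization is optimal.

\section{Background on rectifiability and varifolds}\label{sec_facts}

We use the following notation.
\begin{enumerate}[$-$]
\item $B_r(x)$ is an open ball of $\R^n$. A \emph{disc} $D_r(p)$ is a closed ball of $\R^d$, and $\omega_d$ is the volume of $D_1(0)$.
\item $\G$ is the set of linear $d$--planes. $\Pi_P$ is the orthogonal projection onto a linear subspace $P$, and $\pi_L$ is the orthogonal projection onto an affine plane $L$. The operator norm is $\|\cdot\|$.
\item $r_k=2^{-k}$.
\item $C$ is a positive constant that depends only on $n$ and $d$ and may change from line to line.
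\end{enumerate}

\subsection{Radon measures}

If $\mu_i$ converges weakly--$\ast$ to $\mu$, then $\mu(U)\le\liminf\mu_i(U)$ for $U$ open, and $\limsup\mu_i(K)\le\mu(K)$ for $K$ compact. Also $\int_Bf\,d\mu_i\to\int_Bf\,d\mu$ if $f$ is continuous and $B$ is a relatively compact ball with $\mu(\partial B)=0$. For these facts, the differentiation of measures and the extension of Lipschitz maps, see \cite{AFP}.

Let $B$ be a ball with $0<\mu(B)<\infty$, and let $\bar y$ be the barycentre of $\mu_{|B}$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\int_B(y-\bar y)\otimes(y-\bar y)\,d\mu$, with orthonormal eigenvectors $v_1,\dots,v_n$. For an affine plane $L$ of any dimension, with direction $P$, expanding the square gives
\begin{equation}\label{eq_cov}
\int_B\dist(y,L)^2\,d\mu=\mu(B)\dist(\bar y,L)^2+\sum_{l=1}^n\lambda_l\,|\Pi_{P^\perp}v_l|^2 .
\end{equation}
The minimum over affine $m$--planes is $\lambda_{m+1}+\dots+\lambda_n$. Thus, on balls of positive mass, $\beta_\mu$ depends continuously on the radius and on the moments of $\mu_{|B}$ of order at most $2$. In particular, it is a Borel function of $(x,r)$.

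\begin{theo}[Brenier \cite{brenier}, McCann \cite{mccann}]\label{thm_brenier}
Let $U\subset\R^d$ be a disc, and let $\nu$ be a measure on $\R^d$ with bounded support and total mass $\mathcal L^d(U)$. There is a convex function $\psi$, differentiable almost everywhere in $U$, whose gradient pushes $\mathcal L^d_{|U}$ forward to $\nu$.
\end{theo}

\subsection{Rectifiable measures and varifolds}

If $\theta^{*d}<\infty$ almost everywhere, then $\mu\ll\cH^d$ \cite[Theorem 2.56]{AFP}. If $\mu$ is carried by Lipschitz images, then $\theta_*^d>0$ almost everywhere \cite[Lemma 2.7]{BS15}.

By the Radon--Nikodym theorem, a $d$--rectifiable measure has the form $\mu=\theta\cH^d_{|\Sigma}$, with $\Sigma$ countably $d$--rectifiable and $\theta>0$. At $\mu$--almost every $x$, its blow-ups converge to $\theta(x)\cH^d_{|T_x}$ for some $T_x\in\G$ \cite[Theorem 2.83]{AFP}. At such a point, for every $P\in\G$,
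\begin{equation}\label{eq_blowup}
\lim_{r\to0}\Theta_\mu(x,r)=\omega_d\theta(x),\qquad
\lim_{r\to0}H_\mu(x,P,r)=\theta(x)\int_{T_x\cap B_1(0)}\dist(y,P)^2\,d\cH^d(y).
\end{equation}
The second limit vanishes exactly when $P=T_x$.

A \emph{$d$--varifold} $V$ in $\Omega$ is a Radon measure on $\Omega\times\G$, and $\V$ is its projection on $\Omega$. It is \emph{rectifiable} if $\V$ is $d$--rectifiable and $P=T_x$ for $V$--almost every $(x,P)$.

\section{Static conditions of rectifiability}\label{sec_static}

We first prove three lemmas, then construct one generation of the tree, and finally iterate. In Sections~\ref{sec_lemmas} and~\ref{sec_generation}, $\mu$ is a finite Radon measure in $\R^n$.

\subsection{Approximating planes and packings of discs}\label{sec_lemmas}

Define $\hat\beta_\mu(x,r)$ like $\beta_\mu(x,r)$, but using only planes through $x$. For $\Gamma\ge1$, the set of doubling scales at $x$ is
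\[
\cD_\Gamma(x)=\{k\ge3:\ \mu(B_{8r_k}(x))\le\Gamma\mu(B_{r_k}(x))\}.
\]
Along these scales, the planes may be required to pass through the point.

\begin{lemma}\label{lem_centre}
Let $\Gamma\ge1$. For $\mu$--almost every $x$ with $J_0(x,\mu)<\infty$,
\[
\sum_{k\in\cD_\Gamma(x)}\hat\beta_\mu(x,r_k)^2<\infty .
\]
\end{lemma}

\begin{proof}
It suffices to consider $E=\{J_0\le m\}$ for a fixed $m$. Put $j_k(x)=\int_{4r_k}^{5r_k}\beta_\mu(x,r)^2\frac{dr}r$, so that $\sum_{k\ge3}j_k\le J_0$. Let $Z_k$ be a maximal $r_k$--separated subset of $\R^n$. For $z\in Z_k$, choose an affine $d$--plane $L_{z,k}$ minimizing
\[
b_{z,k}=r_k^{-2}\int_{B_{2r_k}(z)}\dist(y,L_{z,k})^2\,d\mu(y).
\]
If $x\in B_{2r_k}(z)$ and $4r_k<r<5r_k$, then $B_{2r_k}(z)\subset B_r(x)\subset B_{7r_k}(z)$. Therefore
\begin{equation}\label{eq_b}
b_{z,k}\le C\mu(B_{7r_k}(z))\,j_k(x)\qquad\text{for all }x\in B_{2r_k}(z).
\end{equation}
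Let $Z_k'$ consist of those $z\in Z_k$ with $\mu(B_{7r_k}(z))\le2\Gamma\mu(E\cap B_{2r_k}(z))$. For such $z$, averaging \eqref{eq_b} gives $b_{z,k}\le C\Gamma\int_{E\cap B_{2r_k}(z)}j_k\,d\mu$. Consider
\[
S(x)=\sum_{k\ge3}\ \sum_{z\in Z_k'}\one_{B_{2r_k}(z)}(x)\,\frac{\dist(x,L_{z,k})^2}{r_k^2}.
\]
For each $k$ the balls have bounded overlap, so $\int S\,d\mu=\sum_k\sum_{Z_k'}b_{z,k}\le C\Gamma m\,\mu(E)<\infty$.

Hence almost every $x\in E$ lies in $\supp\mu$, is a $\mu$--density point of $E$, and has $S(x)<\infty$. Fix such an $x$ and a large $k\in\cD_\Gamma(x)$. Take $z\in Z_k$ with $|x-z|<r_k$. Then
\[
\mu(B_{7r_k}(z))\le\mu(B_{8r_k}(x))\le\Gamma\mu(B_{r_k}(x))\le2\Gamma\mu(E\cap B_{r_k}(x)),
\]
so $z\in Z'_k$. Translating $L_{z,k}$ to pass through $x$ and using \eqref{eq_b}, we obtain
\[
\hat\beta_\mu(x,r_k)^2\le\frac{2b_{z,k}}{\mu(B_{r_k}(x))}+\frac{2\dist(x,L_{z,k})^2}{r_k^2}\le C\Gamma j_k(x)+\frac{2\dist(x,L_{z,k})^2}{r_k^2}.
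\]
The sum over these $k$ is at most $C\Gamma m+2S(x)$.
\end{proof}

The next lemma is standard. It says that two good approximating planes are close, unless the mass lies near a plane of lower dimension.

\begin{lemma}\label{lem_planes}
Let $B=B_{4r}(x)$ and $\delta>0$. Suppose that $\int_B\dist(y,W)^2d\mu\ge\delta r^{d+2}$ for every affine $(d-1)$--plane $W$. Then $\mu(B)\ge\delta r^d/16$. If $L,L'$ are affine $d$--planes such that $\int_B\dist(y,L)^2d\mu$ and $\int_B\dist(y,L')^2d\mu$ are at most $e^2\delta r^{d+2}$, then
\[
|\pi_L(z)-\pi_{L'}(z)|\le Ce\,(r+|z-x|)\qquad\text{for all }z\in\R^n .
\]
\end{lemma}

\begin{proof}
A plane $W$ through $x$ gives the first claim. In the notation of \eqref{eq_cov}, the hypothesis reads $\lambda_d+\dots+\lambda_n\ge\delta r^{d+2}$, so $\lambda_d\ge\delta r^{d+2}/n$. Let $P$ be the direction of $L$, and let $P^*$ be spanned by $v_1,\dots,v_d$. By \eqref{eq_cov}, $\dist(\bar y,L)\le4er$ and
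\[
\|\Pi_P-\Pi_{P^*}\|^2\le\operatorname{tr}\big((\Pi_P-\Pi_{P^*})^2\big)=2\sum_{l\le d}|\Pi_{P^\perp}v_l|^2\le2ne^2 .
\]
Thus $\pi_L(z)=\pi_L(\bar y)+\Pi_P(z-\bar y)$ is within $Ce(r+|z-x|)$ of $\bar y+\Pi_{P^*}(z-\bar y)$. The same holds for $L'$.
\end{proof}

The third lemma makes room around given points without bringing any two of them closer. Only the total volume requested matters.

\begin{lemma}\label{lem_packing}
Let $(p_j)_j$ be a bounded countable family of distinct points of $\R^d$, and let $(I_j)_j$ be disjoint nonempty finite sets. For $i\in\bigcup_jI_j$, let $\ell_i>0$, with $\sum_i\ell_i^d\le1$. Then there are points $q_i\in D_2(p_j)$, $i\in I_j$, such that for distinct $i\in I_j$ and $i'\in I_{j'}$,
\[
|q_i-q_{i'}|\ge|p_j-p_{j'}|\quad\text{if }j\ne j',\qquad
|q_i-q_{i'}|\ge\ell_i+\ell_{i'}\quad\text{if }j=j'.
\]
\end{lemma}

\begin{proof}
Let $m_j=\omega_d\sum_{i\in I_j}(2\ell_i)^d$, and let $U\subset D_2(0)$ be a disc of volume $\sum_jm_j$. Apply Theorem~\ref{thm_brenier} to $\nu=\sum_jm_j\delta_{p_j}$. The set $U_j=\{v\in U:\nabla\psi(v)=p_j\}$ has volume $m_j$.

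Go through $I_j$ in order of decreasing $\ell_i$. Choose $v_i\in U_j$ outside the discs $D_{2\ell_{i'}}(v_{i'})$ of the earlier indices $i'\in I_j$. This is possible because their total volume is less than $m_j$. Set $q_i=p_j+v_i$. The case $j=j'$ is then clear. If $j\ne j'$, convexity of $\psi$ gives $(p_j-p_{j'})\cdot(v_i-v_{i'})\ge0$. As in Minty's parametrization of monotone sets \cite{minty}, expanding the square yields $|q_i-q_{i'}|\ge|p_j-p_{j'}|$.
\end{proof}

\subsection{One generation of balls and discs}\label{sec_generation}

For a ball $B$, let $B^*$ be the concentric ball with $300$ times the radius.

\begin{prop}\label{prop_generation}
There are $\sigma\in(0,1)$ and $\Lambda\ge1$, depending only on $n$ and $d$, such that for every $\eta\in(0,1)$ there are $\Gamma\ge1$ and $\eps>0$ with the following property. Suppose that $F\subset\supp\mu$ and $k_0\ge3$ satisfy
\begin{equation}\label{eq_F}
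\sum_{k\in\cD_\Gamma(x),\ k\ge k_0}\hat\beta_\mu(x,r_k)^2\le\eps^2\qquad\text{for all }x\in F.
\end{equation}
Call a ball \emph{admissible} if its centre is in $F$ and its radius is $r_k$ for some $k\ge k_0+5$. Let $B$ be admissible, of radius $r$. Then there are countably many admissible balls $B_i$ of radii $s_i\le r/2$, each labelled \emph{heavy} or \emph{light}, and discs $\Delta_i\subset D_r(0)$, such that:
\begin{enumerate}[(a)]
\item $(F\cap B)\setminus\bigcup_iB_i$ is contained in a Lipschitz image of $\R^d$;
\item $\sum_{\rm heavy}\mu(B_i^*)\le\Lambda\,\mu(B^*)$ and $\sum_{\rm light}\mu(B_i^*)\le\eta\,\mu(B^*)$;
\item the radius of $\Delta_i$ is $2s_i$ if $B_i$ is heavy, and $\sigma s_i$ if $B_i$ is light;
\item $\diam(B_i\cup B_{i'})\le\Lambda\dist(\Delta_i,\Delta_{i'})$ for $i\ne i'$.
\end{enumerate}
\end{prop}

\begin{proof}
We use small constants $\rho,\sigma,\kappa$ and a large constant $A\ge1$. They depend only on $n$ and $d$ and are fixed in Step~5. A further constant $\delta\in(0,1)$ depends also on $\eta$ and is fixed in Step~4. The constants $C$ depend on none of these. We set
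\[
\Gamma=16A/\delta,\qquad\eps=\frac{\kappa}{32}\sqrt{\delta/A}.
\]
After translating, dilating by a power of $2$ and multiplying $\mu$ by a constant, we may assume that $B=B_1(0)$ and $\mu(B^*)=1$. Then \eqref{eq_F} covers all doubling dyadic radii up to $32$. Let $X=F\cap B$, and note that $0\in X$.

\medskip\noindent$-$ Step 1: \emph{stopping radii.}
For $x\in X$ and $k\ge0$, call $(x,k)$ \emph{regular} if
\begin{align}
\mu(B_{256r_k}(x))&\le Ar_k^d,\label{eq_U}\\
\int_{B_{4r_k}(x)}\dist(y,W)^2\,d\mu(y)&\ge\delta r_k^{d+2}\quad\text{for every affine $(d-1)$--plane }W.\label{eq_N}
\end{align}
For a regular pair, let $L_{x,k}=x+P_{x,k}$ realize $\hat\beta_\mu(x,32r_k)$, and put
\[
e_{x,k}^2=\frac1{\delta r_k^{d+2}}\int_{B_{32r_k}(x)}\dist(y,L_{x,k})^2\,d\mu(y)\le32^2\,\frac A\delta\,\hat\beta_\mu(x,32r_k)^2 .
\]
By \eqref{eq_U} and Lemma~\ref{lem_planes}, $\mu(B_{256r_k}(x))\le\Gamma\mu(B_{32r_k}(x))$. Hence \eqref{eq_F} gives
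\begin{equation}\label{eq_e}
\sum_{k:\ (x,k)\text{ regular}}e_{x,k}^2\le\kappa^2\qquad\text{for all }x\in X.
\end{equation}
Suppose that $(x,k)$ and $(x',k')$ are regular, with $k'\in\{k-1,k\}$ and $|x-x'|\le28r_k$. Then $B_{4r_k}(x)\subset B_{32r_{k'}}(x')$, so Lemma~\ref{lem_planes} yields
\begin{equation}\label{eq_compare}
|\pi_{L_{x,k}}(z)-\pi_{L_{x',k'}}(z)|\le C(e_{x,k}+e_{x',k'})(r_k+|z-x|)\qquad\text{for all }z\in\R^n.
\end{equation}
In particular, $\|\Pi_{P_{x,k}}-\Pi_{P_{x',k'}}\|\le C\kappa$.

Condition \eqref{eq_U} always holds for $k=0$. If \eqref{eq_N} fails for $k=0$ at some $x_1\in X$, we are in the \emph{exceptional case}. We then use the single index $j=1$, set $t_1=1$, call this index thin, and go directly to Step~4. Note that $X\subset B_{2t_1}(x_1)$.

Otherwise all pairs $(x,0)$ are regular. Choose coordinates with $P_{0,0}=\R^d\times\{0\}$, identify this plane with $\R^d$, and let $\Pi$ be the projection onto it. For $x\in X$, consider the least $k$ for which one of the following occurs, and give $x$ the first type that applies:
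\begin{center}
\emph{thin}: \eqref{eq_N} fails;\qquad\emph{dense}: \eqref{eq_U} fails;\qquad\emph{steep}: $(x,k)$ is regular and $\|\Pi_{P_{x,k}}-\Pi\|>\frac1{10}$.
\end{center}
Set $t(x)=r_k$, or $t(x)=0$ if there is no such $k$. For small $\kappa$, \eqref{eq_compare} shows that $t(x)\le1/2$.

\medskip\noindent$-$ Step 2: \emph{projection of the stopping balls.}
We claim that, for $x,x'\in X$,
\begin{equation}\label{eq_cone}
|x-x'|\ge\max(t(x),t(x'))\quad\Longrightarrow\quad|x-x'|\le2\,|\Pi(x-x')| .
\end{equation}
Assume $x\neq x'$. Let $r_k$ be the minimum of $1$ and the least power of $2$ exceeding $|x-x'|$. Then $t(x),t(x')<r_k$ and $r_k/2\le|x-x'|\le2r_k$. Applying \eqref{eq_compare} with $k'=k$ and $z=x'$ gives $\dist(x',L_{x,k})\le C\kappa|x-x'|$. Thus $|x-x'-\Pi(x-x')|\le(\frac1{10}+C\kappa)|x-x'|$, which proves \eqref{eq_cone}. It follows that $\{t=0\}$ is contained in a Lipschitz image of $\R^d$.

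Among the balls $B_{t(x)}(x)$ with $t(x)>0$, select a maximal disjoint family by going through the radii $r_1,r_2,\dots$ in order. Denote the selected balls by $B_{t_j}(x_j)$, and give $j$ the type of $x_j$. The balls $B_{2t_j}(x_j)$ cover $\{t>0\}$. By \eqref{eq_cone},
\begin{equation}\label{eq_sep}
2\,|\Pi(x_j-x_{j'})|\ge|x_j-x_{j'}|\ge t_j+t_{j'}\qquad\text{for }j\ne j'.
\end{equation}
So the discs $D^j=D_{t_j/2}(\Pi x_j)\subset D_2(0)$ have disjoint interiors.

Let $\nu=\Pi_\#(\mu_{|B^*})$, a probability measure. If $j$ is dense and $p\in D^j$, then $\nu(D_{257t_j}(p))>At_j^d$. Comparing volumes, and using the weak type $(1,1)$ inequality for the maximal function of $\nu$, we get
\begin{equation}\label{eq_dense}
\sum_jt_j^d\le C,\qquad\sum_{j\text{ dense}}t_j^d\le\frac CA .
\end{equation}

\medskip\noindent$-$ Step 3: \emph{steep balls.}
We prove that
\begin{equation}\label{eq_steep}
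\sum_{j\text{ steep}}t_j^d\le C\kappa^2 .
\end{equation}
Let $X_k=\{x\in X:t(x)<r_k\}$. For $x\in X_k$, the plane $L_{x,k}$ is the graph of an affine map $a_{x,k}:\R^d\to\R^{n-d}$ with $\|\nabla a_{x,k}\|\le1$. Suppose that $x\in X_k$ and $x'\in X_{k'}$, with $k'\in\{k-1,k\}$ and $|\Pi(x-x')|\le12r_k$. Then $|x-x'|\le24r_k$ by \eqref{eq_cone}. Taking $z=(p,a_{x,k}(p))$ in \eqref{eq_compare} gives
\begin{equation}\label{eq_affine}
|a_{x,k}(p)-a_{x',k'}(p)|\le C(e_{x,k}+e_{x',k'})(r_k+|p-\Pi x|)\qquad\text{for all }p\in\R^d.
\end{equation}
In particular, the gradients differ by at most $C(e_{x,k}+e_{x',k'})$.

Take a dyadic grid of half-open cubes in $\R^d$ whose cubes of generation $k$ have diameter $r_k$. Let $\cQ_k$ be the finite set of those that meet $\Pi(X_k)$. For $Q\in\cQ_k$, choose $x_Q\in X_k\cap\Pi^{-1}(Q)$ such that
\[
e_{x_Q,k}^2\le e_{x,k}^2+\kappa^2r_k\qquad\text{for all }x\in X_k\cap\Pi^{-1}(Q).
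\]
Write $e_Q=e_{x_Q,k}$, $a_Q=a_{x_Q,k}$ and $p_Q=\Pi x_Q$. The point $x_Q$ is also a competitor for every ancestor of $Q$. Hence \eqref{eq_e} gives $\sum_k\sum_{Q\in\cQ_k}e_Q^2\one_Q\le3\kappa^2$ everywhere. All these cubes lie in $D_2(0)$, so integration yields
\begin{equation}\label{eq_gamma}
\sum_{k\ge0}\gamma_k^2\le C\kappa^2,\qquad\text{where }\gamma_k^2=\sum_{Q\in\cQ_k}e_Q^2\,r_k^d .
\end{equation}

For $Q\in\cQ_k$, let $\varphi_Q$ be a rescaled standard cutoff, equal to $1$ on $D_{3r_k}(p_Q)$ and supported in $D_{4r_k}(p_Q)$. Order $\cQ_k$ and set $\chi_Q=\varphi_Q\prod_{Q'<Q}(1-\varphi_{Q'})$. The supports have bounded overlap, so $|\nabla^l\chi_Q|\le Cr_k^{-l}$ for $l=0,1,2$. The sum $\sum_{\cQ_k}\chi_Q$ equals $1$ on each $D_{3r_k}(p_Q)$. If $Q'\in\cQ_{k+1}$ is a child of $Q$, this disc contains the support of $\chi_{Q'}$. Define
\[
h_{-1}=0,\qquad u_k=\sum_{Q\in\cQ_k}\chi_Q\,(a_Q-h_{k-1}),\qquad h_k=h_{k-1}+u_k .
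\]
Wherever $\sum_{\cQ_k}\chi_Q=1$, we have $h_k=\sum_{\cQ_k}\chi_Qa_Q$. Since also $a_{0,0}=0$, it follows that
\[
u_0=\sum_{Q\in\cQ_0}\chi_Q(a_Q-a_{0,0}),\qquad
u_k=\sum_{Q\in\cQ_k}\ \sum_{Q'\in\cQ_{k-1}}\chi_Q\chi_{Q'}(a_Q-a_{Q'})\quad(k\ge1).
\]
In each nonzero term of the double sum, $|p_Q-p_{Q'}|\le12r_k$. With $\gamma_{-1}=\kappa$, estimate \eqref{eq_affine} and bounded overlap give
\begin{equation}\label{eq_u}
\|u_k\|_\infty\le C\kappa r_k,\qquad
r_k^{-1}\|u_k\|_{L^2}+r_k\|\nabla^2u_k\|_{L^2}\le C(\gamma_k+\gamma_{k-1}).
\end{equation}
The $u_k$ are smooth and compactly supported. Integrating by parts and using \eqref{eq_gamma}, we find, for all $m$,
\begin{equation}\label{eq_h}
\begin{aligned}
\int_{\R^d}|\nabla h_m|^2&\le C\sum_{0\le k\le l\le m}\|\nabla^2u_k\|_{L^2}\|u_l\|_{L^2}\\
&\le C\sum_{0\le k\le l}2^{k-l}(\gamma_k+\gamma_{k-1})(\gamma_l+\gamma_{l-1})\le C\kappa^2 .
\end{aligned}
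\end{equation}

Now let $j$ be steep. Write $t_j=r_{k+1}$, so that $x_j\in X_k$, and let $a=a_{x_j,k}$. By \eqref{eq_compare},
\[
\|\nabla a\|\ge\|\Pi_{P_{x_j,k}}-\Pi\|\ge\tfrac1{10}-C\kappa\ge\tfrac1{20}.
\]
The first inequality compares the tangent and the sine of the largest angle between the two planes. On $D^j$ we have $\sum_{\cQ_k}\chi_Q=1$, so $|h_k-a|\le C\kappa t_j$ there by \eqref{eq_affine}. By \eqref{eq_u}, also $|h_m-a|\le C\kappa t_j$ on $D^j$ for all $m\ge k$. The divergence theorem shows that the mean of $\nabla h_m$ on $D^j$ is within $C\kappa$ of $\nabla a$. For small $\kappa$ we conclude that $t_j^d\le C\int_{D^j}|\nabla h_m|^2$. Summing over any finite set of steep indices, with $m$ large, and using \eqref{eq_h}, we obtain \eqref{eq_steep}.

\medskip\noindent$-$ Step 4: \emph{the balls $B_i$.}
Estimates \eqref{eq_dense} and \eqref{eq_steep} hold trivially in the exceptional case, which we now include again. Let $\rho\le1/300$ be a power of $2$. For each $j$, let $(y_i)_{i\in I_j}$ be a maximal $\rho t_j$--separated subset of $X\cap B_{2t_j}(x_j)$, the index sets $I_j$ being disjoint. Set $s_i=\rho t_j$ and $B_i=B_{s_i}(y_i)$. These balls are admissible and satisfy $(a)$. For fixed $j$, there are at most $C\rho^{-n}$ of them, and the $B_i^*$ lie in $B_{3t_j}(x_j)$ with overlap at most $C$.

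If $j$ is thin, let $W_j$ be a $(d-1)$--plane violating \eqref{eq_N} at $x_j$ and scale $t_j$. Call $B_i$, $i\in I_j$, \emph{light} if $j$ is thin and $\dist(y_i,W_j)\ge301\rho t_j$. Call all other balls \emph{heavy}. By comparison of volumes, a thin index has at most $C\rho^{1-d}$ heavy balls.

We have $\mu(B_{3t_j}(x_j))\le A(2t_j)^d$. This follows from \eqref{eq_U} at the preceding scale, or from $\mu(B^*)=1$ in the exceptional case. If $B_i$ is light, then $B_i^*$ is at distance at least $\rho t_j$ from $W_j$. So \eqref{eq_dense} and Chebyshev's inequality give
\[
\sum_{\rm heavy}\mu(B_i^*)\le CA\sum_jt_j^d\le CA,\qquad
\sum_{\rm light}\mu(B_i^*)\le C\sum_{j\text{ thin}}\frac{\delta t_j^{d+2}}{(\rho t_j)^2}\le\frac{C\delta}{\rho^2}.
\]
Property $(b)$ follows on taking $\Lambda\ge CA$ and $\delta$ with $C\delta/\rho^2\le\eta$.

\medskip\noindent$-$ Step 5: \emph{the discs $\Delta_i$.}
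Set $\ell_i=20s_i$ for heavy balls and $\ell_i=10\sigma s_i$ for light ones. The counts of Step~4, with \eqref{eq_dense} and \eqref{eq_steep}, give
\[
\sum_i\ell_i^d\le C(\rho+\rho^{d-n}\sigma^d)\sum_{j\text{ thin}}t_j^d+C\rho^{d-n}\sum_{j\text{ not thin}}t_j^d
\le C\rho+C\rho^{d-n}\Big(\sigma^d+\frac1A+\kappa^2\Big).
\]
Choose first $\rho$, and then $\sigma$, $A$ and $\kappa$, so that this is at most $1$ and $\kappa$ is small enough for Steps 1--3. These choices do not involve $\delta$ or $\eta$.

Apply Lemma~\ref{lem_packing} with $p_j=2\Pi x_j$, or with $p_1=0$ in the exceptional case. We obtain points $q_i\in D_4(0)$. Since $\ell_i\le t_j$ for $i\in I_j$, the lemma and \eqref{eq_sep} give, for distinct $i\in I_j$ and $i'\in I_{j'}$,
\[
|q_i-q_{i'}|\ge\max\big(|x_j-x_{j'}|,\ \ell_i+\ell_{i'}\big).
\]
Set $\Delta_i=D_{\ell_i/10}(q_i/5)\subset D_1(0)$. Then $(c)$ holds, and $\dist(\Delta_i,\Delta_{i'})\ge|q_i-q_{i'}|/10$. As $\ell_i\ge10\sigma\rho\,t_j$,
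\[
\diam(B_i\cup B_{i'})\le|x_j-x_{j'}|+3(t_j+t_{j'})\le\Big(1+\frac1{\sigma\rho}\Big)|q_i-q_{i'}| .
\]
This proves $(d)$, provided that also $\Lambda\ge10\big(1+\frac1{\sigma\rho}\big)$.
\end{proof}

\subsection{The static theorems}

The iteration works because $\eta$ can be chosen after $\sigma$ and $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm_measure}]
Since $\beta_\mu\le1$, the finiteness of $J_0(x,\mu)$ depends only on $\mu$ near $x$. Restricting to countably many balls, we may assume that $\mu$ is finite and $\Omega=\R^n$.

Fix an integer $N$ with $2^{N-1}\sigma\ge1$. Let $\Gamma$ and $\eps$ be given by Proposition~\ref{prop_generation} for $\eta=(4\Lambda)^{-N}$. For $k_0\ge3$, let $F$ be the set of all $x\in\supp\mu$ satisfying the inequality in \eqref{eq_F}. By Lemma~\ref{lem_centre}, these sets cover almost all of $\{J_0<\infty\}$ as $k_0$ varies. Each of them is covered by countably many admissible balls. It is therefore enough to treat $F\cap B$ for one admissible ball $B$, of radius $r$.

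\medskip\noindent$-$ Step 1: \emph{the two trees.}
Applying Proposition~\ref{prop_generation} repeatedly produces a countable tree with root $B$. Each vertex $v$ carries an admissible ball $B_v$ of radius $s_v$. If $v$ has generation $k$ and exactly $b$ of the $k$ steps leading to it are light, set $m_v=2^{k-b}\sigma^b$.

We attach to $v$ a disc $D^v$ of radius $m_vs_v$. The root receives $D_r(0)$. If $D^v$ has centre $c_v$, the children of $v$ receive the discs $c_v+m_v\Delta_i\subset D^v$. Their radii are correct by $(c)$. By $(d)$, distinct children $w,w'$ of $v$ satisfy
\begin{equation}\label{eq_siblings}
\diam(B_w\cup B_{w'})\le\Lambda\,m_v^{-1}\dist(D^w,D^{w'}).
\end{equation}

\medskip\noindent$-$ Step 2: \emph{the Lipschitz maps.}
Remove from $F\cap B$ the countably many Lipschitz images given by $(a)$, and call the remainder $Y$. For each $x\in Y$, choose an infinite branch $(v_k(x))_{k\ge0}$ with $x\in B_{v_k(x)}$ for all $k$. Choose also a point $\phi(x)$ in the intersection of the nested compact discs $D^{v_k(x)}$. For $l\ge1$, let
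\[
Y_l=\{x\in Y:\ m_{v_k(x)}\ge1/l\text{ for all }k\}.
\]
Distinct points $x,x'\in Y_l$ have distinct branches, because the radii tend to $0$. Applying \eqref{eq_siblings} at their last common vertex gives
\[
|x-x'|\le\Lambda l\,|\phi(x)-\phi(x')|.
\]
Thus $\phi$ is injective on $Y_l$, and its inverse extends to a Lipschitz map from $\R^d$ to $\R^n$ whose image contains $Y_l$.

\medskip\noindent$-$ Step 3: \emph{the remaining set is negligible.}
Let $U_k$ be the union of the balls $B_v$ of generation $k$ with $m_v<1$. Since $m_v\ge2^{k-Nb}$, each such vertex has $b>k/N$. There are $2^k$ possible sequences of labels, so $(b)$ gives
\[
\mu(U_k)\le2^k\Lambda^k\eta^{k/N}\mu(B^*)=2^{-k}\mu(B^*).
\]
A point of $Y\setminus\bigcup_lY_l$ belongs to infinitely many of the open sets $U_k$. By the Borel--Cantelli lemma, such points lie in a $\mu$--null set.
\end{proof}

\begin{remk}
The assumption $\theta^d_*<\infty$ can now be removed from Theorem~\ref{thm_known}$(b)$, with the conclusion that $\mu$ is carried by Lipschitz images. On $\{\theta_*^d<\infty\}$, apply that theorem to the restriction of $\mu$. On $\{\theta^d_*=\infty\}$, its integral condition implies $J_0<\infty$, so Theorem~\ref{thm_measure} applies.
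\end{remk}

\begin{proof}[Proof of Theorem~\ref{thm_static}]
Let $\mu=\V$, and suppose that the three quantities are finite almost everywhere. By Theorem~\ref{thm_measure}, $\mu$ is carried by Lipschitz images. Finiteness of $M_0$ gives $\mu\ll\cH^d$, so $\mu$ is $d$--rectifiable. We identify the planes as in \cite{buet}: finiteness of $E_0^g(x,P,\mu)$ implies $\liminf_{r\to0}H_\mu(x,P,r)=0$, and then $P=T_x$ by \eqref{eq_blowup}. Hence $V$ is rectifiable.

Conversely, let $V$ be rectifiable. Then $J_0$ is finite almost everywhere by Theorem~\ref{thm_known}$(c)$, applied locally. So is $M_0$, by \eqref{eq_blowup}. Moreover
\[
\xi(x,s)=\sup_{0<r<\min(s,R(x))}H_\mu(x,T_x,r)
\]
tends to $0$ with $s$, for almost every $x$. Let $\mu'$ be a finite measure with the same null sets as $\mu$. Choose $\rho_m\in(0,1)$ with $\rho_{m+1}\le\rho_m/2$ and $\mu'(\{\xi(\cdot,\rho_m)>2^{-m}\})\le2^{-m}$. By the Borel--Cantelli lemma, $\sum_m\xi(x,\rho_m)<\infty$ almost everywhere. Therefore
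\begin{equation}\label{eq_gauge}
g=\sum_{m\ge1}\one_{(\rho_m/4,\ \rho_m/2)}
\end{equation}
is a gauge with $E_0^g(x,T_x,\mu)<\infty$ almost everywhere.
\end{proof}

\section{The case of approximating sequences}\label{sec_approx}

In this section $V_i$ converges weakly--$\ast$ to $V$. The masses $\mu_i=\|V_i\|$ then converge to $\mu=\V$. We write $z=(x,P)$ and regard all three energies as functions of $z$.

\subsection{Passing to the limit in the energies}

Fix a gauge $g$. Set $\cF_\alpha=J_\alpha+M_\alpha+E^g_\alpha$ and
\[
\overline\cF(z)=\cF_0(z,\mu)+R(x)^{-d}\,\mu\big(\overline{B_{R(x)}(x)}\big).
\]

\begin{lemma}\label{lem_limit}
Let $z_i\to z\in\supp V$.
\begin{enumerate}[(i)]
\item If $\alpha_i\to0$ and $\Phi$ is one of $J$, $M$, $E^g$, then $\Phi_0(z,\mu)\le\liminf_i\Phi_{\alpha_i}(z_i,\mu_i)$.
\item For fixed $\alpha>0$, we have $\limsup_i\cF_\alpha(z_i,\mu_i)\le\overline\cF(z)$.
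\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_i=(x_i,P_i)$. For all but countably many $r<R(x)$, we have $\mu(\partial B_r(x))=0$. For such $r$, the symmetric difference of $B_r(x_i)$ and $B_r(x)$ has $\mu_i$--measure tending to $0$, because it eventually lies in any closed annulus around $\partial B_r(x)$. So the moments of order at most $2$ of $\mu_i$ on $B_r(x_i)$ converge to those of $\mu$ on $B_r(x)$. As $\mu(B_r(x))>0$, we obtain
\[
\Theta_{\mu_i}(x_i,r)\to\Theta_\mu(x,r),\qquad\beta_{\mu_i}(x_i,r)\to\beta_\mu(x,r),\qquad H_{\mu_i}(x_i,P_i,r)\to H_\mu(x,P,r).
\]
Also $R(x_i)\to R(x)$. Assertion $(i)$ follows from Fatou's lemma for $J$ and $E^g$, and from the left continuity of $r\mapsto\Theta_\mu(x,r)$ for $M$.

For $(ii)$, the masses $\mu_i(B_{R(x_i)}(x_i))$ are bounded, so dominated convergence applies to $J_\alpha$ and $E^g_\alpha$. For $M_\alpha$, take radii $s_i$ that almost attain the suprema. Along any subsequence on which $s_i\to s\in[\alpha,R(x)]$,
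\[
\limsup_i\Theta_{\mu_i}(x_i,s_i)\le s^{-d}\mu\big(\overline{B_s(x)}\big).
\]
The right side is at most $M_0(x,\mu)$ if $s<R(x)$, and it is the last term of $\overline\cF$ if $s=R(x)$.
\end{proof}

\subsection{Rectifiability of the limit}

\begin{proof}[Proof of Theorem~\ref{thm_dynamic}]
$-$ Step 1: \emph{sufficiency.}
Let $\Phi$ be one of $J$, $M$, $E^g$, and suppose that $\Phi_{\alpha_i}(\cdot,\mu_i)$ is tight. Let $O=U\times\G$, with $U$ open and relatively compact in $\Omega$, and let $t>0$. Take a compact set $Z\subset O\cap\supp V\cap\{\Phi_0(\cdot,\mu)=\infty\}$.

By Lemma~\ref{lem_limit}$(i)$, which applies to subsequences as well, each point of $Z$ has a neighbourhood on which $\Phi_{\alpha_i}(\cdot,\mu_i)>t$ for all large $i$. By compactness, the same holds on an open set $O'$ with $Z\subset O'\subset O$. Hence
\[
V(Z)\le\liminf_iV_i(O')\le\limsup_iV_i\big(O\cap\{\Phi_{\alpha_i}(\cdot,\mu_i)>t\}\big).
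\]
Letting $t\to\infty$ gives $V(Z)=0$. By inner regularity, $\Phi_0(\cdot,\mu)$ is finite $V$--almost everywhere. Assertions $(1)$ and $(2)$ now follow from Theorems~\ref{thm_measure} and~\ref{thm_static}.

\medskip\noindent$-$ Step 2: \emph{necessity.}
Let $V$ be rectifiable, and let $g$ be given by Theorem~\ref{thm_static}. Then $\overline\cF$ is finite $V$--almost everywhere. Fix $\alpha,t>0$ and a compact set $Z\subset\Omega\times\G$. Let $Y_m$ be the closure of $\bigcup_{i\ge m}\big(Z\cap\{\cF_\alpha(\cdot,\mu_i)>t\}\big)$. These compact sets decrease. By Lemma~\ref{lem_limit}$(ii)$, $\overline\cF\ge t$ on $\supp V\cap\bigcap_mY_m$. Therefore
\[
\limsup_iV_i\big(Z\cap\{\cF_\alpha(\cdot,\mu_i)>t\}\big)\le\inf_mV(Y_m)\le V\big(Z\cap\{\overline\cF\ge t\}\big).
\]
Let $(Z_l)_l$ be increasing compact sets whose interiors cover $\Omega\times\G$. Choose $i_1<i_2<\cdots$ such that, for $i\ge i_m$ and all positive integers $l,t\le m$,
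\[
V_i\big(Z_l\cap\{\cF_{1/m}(\cdot,\mu_i)>t\}\big)\le V\big(Z_l\cap\{\overline\cF\ge t\}\big)+\frac1m .
\]
Set $\alpha_i^*=1/m$ for $i_m\le i<i_{m+1}$, and $\alpha_i^*=1$ for $i<i_1$. Then $\cF_{\alpha_i^*}(\cdot,\mu_i)$ is tight. Since $\cF_\alpha$ is nonincreasing in $\alpha$, this proves $(3)$.
\end{proof}

\subsection{Discrete varifolds}

For the discretizations of \cite{buet,BLM}, the scale in $(3)$ can be made explicit. Let $V$ be a rectifiable $d$--varifold in $\R^n$ whose mass $\mu$ is finite. Let $\mathcal K_i$ be a countable Borel partition of $\R^n$ into cells of diameter at most $h_i$, where $h_i>0$ and $h_i\to0$. Define
\[
V_i=\sum_{K\in\mathcal K_i}\mu(K)\,\nu_K\otimes\delta_{P_K}.
\]
Here $\nu_K$ is any probability measure on $K$, and $P_K$ minimizes $P\mapsto\int_K\|\Pi_P-\Pi_{T_x}\|^2d\mu$. Normalized Lebesgue measures $\nu_K$ give volumetric varifolds, and Dirac masses give point clouds.

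Buet \cite{buet} proves convergence of the integrated height excess energies of volumetric discretizations when $T_x$ is H\"older continuous with exponent $\gamma$ and $h_i^\gamma/\alpha_i^{d+3}\to0$. Tightness needs no regularity of $T_x$ and holds down to the mesh size.

\begin{prop}
The varifolds $V_i$ converge weakly--$\ast$ to $V$, and $\cF_{4h_i}(\cdot,\mu_i)$ is tight for some gauge.
\end{prop}

\begin{proof}
For $x\in K\in\mathcal K_i$, let $f_i(x)=\|\Pi_{P_K}-\Pi_{T_x}\|^2$. By minimality of $P_K$,
\[
\eps_i:=\int f_i\,d\mu\le\sum_{\mu(K)>0}\frac1{\mu(K)}\int_K\int_K\|\Pi_{T_x}-\Pi_{T_y}\|^2\,d\mu(x)\,d\mu(y).
\]
Approximating $x\mapsto\Pi_{T_x}$ in $L^2(\mu)$ by uniformly continuous maps shows that $\eps_i\to0$. Now $V_i$ is the image of $\sum_K\mu_{|K}\otimes\nu_K$ under $(x,x')\mapsto(x',P_K)$, and $|x-x'|\le h_i$. Hence $V_i$ converges to $V$.

Let $x,x'\in K$ and $4h_i<r<1$. Every cell meeting $B_{r/2}(x)$ lies in $B_r(x')$, and every cell meeting $B_r(x')$ lies in $B_{2r}(x)$. Thus $\mu(B_{r/2}(x))\le\mu_i(B_r(x'))\le\mu(B_{2r}(x))$, and for every affine plane $L$,
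\[
\int_{B_r(x')}\dist(y,L)^2\,d\mu_i\le\int_{B_{2r}(x)}(\dist(y,L)+h_i)^2\,d\mu .
\]
For almost every $x$, the function $\Theta_\mu(x,\cdot)$ is bounded above and away from $0$ on $(0,2]$. So there is a finite measurable $c(x)$, independent of $i$, $x'$ and $r$, such that
\begin{gather*}
\Theta_{\mu_i}(x',r)\le c(x),\qquad
\beta_{\mu_i}(x',r)^2\le c(x)\Big(\beta_\mu(x,2r)^2+\frac{h_i^2}{r^2}\Big),\\
H_{\mu_i}(x',P_K,r)\le c(x)\Big(H_\mu(x,T_x,2r)+\frac{h_i^2}{r^2}+f_i(x)\Big).
\end{gather*}
Take the gauge \eqref{eq_gauge}, with $\rho_m$ also so small that $h_i<\rho_m$ implies $\eps_i\le1/m$. Then $G_i=\int_{4h_i<r<1}g(r)\frac{dr}r$ satisfies $\eps_iG_i\le\log2$. Integrating in $r$ gives
\[
\cF_{4h_i}\big((x',P_K),\mu_i\big)\le c'(x)\,\big(1+G_if_i(x)\big),
\]
where $c'$ is finite almost everywhere and independent of $i$. Since $\int G_if_i\,d\mu\le\log2$, tightness follows from Markov's inequality.
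\end{proof}

\appendix
\section{Appendix: Optimality of the normalization}

The following construction uses stacks of parallel layers at lacunary heights, an idea taken from Martikainen and Orponen \cite{MO}.

\begin{prop}\label{prop_sharp}
Let $w:(0,\infty)\to[0,1]$ be a Borel function tending to $0$ at $0$ or at $\infty$. There is a probability measure $\mu$ in $\R^n$ that vanishes on every Lipschitz image of $\R^d$ and satisfies
\begin{equation}\label{eq_weighted}
\int_0^1w(\Theta_\mu(x,r))\,\beta_\mu(x,r)^2\,\frac{dr}r<\infty\qquad\text{for $\mu$--almost every }x.
\end{equation}
If $w$ tends to $0$ at $0$, one can take $\mu\ll\cH^d$.
\end{prop}

\begin{proof}
We take $\mu=\nu\otimes\tau$ on $\R^d\times\R\subset\R^n$.

\medskip\noindent$-$ Step 1: \emph{the two factors.}
Let $T$ be a set of positive integers. Under $\nu$, the binary digits of the $d$ coordinates are zero at the positions in $T$, and are independent fair bits elsewhere. Set $\lambda(r)=2^{d\,\#\{l\in T:\ 2^{-l}\ge r\}}$. Counting dyadic cubes gives
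\begin{equation}\label{eq_nu}
C^{-1}\lambda(r)r^d\le\nu(D_r(p))\le C\lambda(r)r^d\qquad(p\in\supp\nu,\ 0<r\le1).
\end{equation}
In particular, $\nu(D_r(p))\le C\nu(D_{r/2}(p))$.

Let $q_k=2^{-k-2}$ and $b_0=1$. We shall choose integers $N_k\ge2$ and numbers $0<h_k\le4^{-k}b_{k-1}$, where $b_k=h_kq_k^{N_k}$. Put $m_k=(N_1\cdots N_k)^{-1}$ and $m_0=1$. Let $\tau$ be the law of $\sum_{k\ge1}h_kq_k^{I_k}$, with $I_k$ independent and uniform on $\{0,\dots,N_k-1\}$.

Fixing $I_1,\dots,I_k$ defines a \emph{layer of order $k$}. It has mass $m_k$ and thickness at most $2h_{k+1}\le b_k$. Distinct layers of order $k$ are more than $b_k$ apart. Hence
\begin{equation}\label{eq_upper}
\Theta_\mu(x,r)\le C\lambda(r)\,m_k\qquad(x\in\supp\mu,\ r\le b_k).
\end{equation}

\medskip\noindent$-$ Step 2: \emph{the scales $b_k<r\le b_{k-1}$.}
By the Borel--Cantelli lemma, almost every $x=(p,u)$ satisfies $N_k-I_k\ge N_k/k^2$ for all large $k$. Fix such $x$ and $k$. Write $i=I_k$, $q=q_k$ and $a=h_kq^i$.

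At these scales, $B_r(x)$ meets only one layer of order $k-1$. Within it, the layers of index greater than $i$ are at vertical distance between $(1-2q)a$ and $(1+q)a$ from $x$. The layer of index $l<i$ is at vertical distance between $h_kq^l/2$ and $2h_kq^l$. Using horizontal planes, we find
\[
\beta_\mu(x,r)\le\frac{2h_{k+1}}r\quad\text{if }r\le(1-2q)a,\qquad\beta_\mu(x,r)\le\frac{2h_k}r\quad\text{if }r\le b_{k-1}.
\]
Also $\beta_\mu\le1$, and the interval between $(1-2q)a$ and $(1+2q)a$ has logarithmic length at most $Cq$. So the scales outside
\[
A_k=\big((1+2q)a,\ 2^kh_k\big]
\]
contribute at most $C2^{-k}$ to \eqref{eq_weighted}.

For $r\in A_k$, the ball contains the part above $D_{qr/2}(p)$ of the $N_k-i$ layers of index at least $i$. By \eqref{eq_nu},
\begin{equation}\label{eq_lower}
\Theta_\mu(x,r)\ge C^{-1}q_k^d\,k^{-2}\,m_{k-1}\,\lambda(r)\qquad(r\in A_k).
\end{equation}
If also $r>4a$, the ball contains the part of these layers above $D_{r/2}(p)$. The horizontal plane through $x$ then gives
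\[
\beta_\mu(x,r)^2\le\frac{4a^2}{r^2}+\frac C{N_k-i}\sum_{l<i,\ h_kq^l\le2r}\Big(\frac{h_kq^l}r\Big)^2 .
\]
Consequently $\int_{A_k}\beta_\mu(x,r)^2\frac{dr}r\le C+Ci/(N_k-i)\le Ck^2$. Thus \eqref{eq_weighted} holds as soon as $w(\Theta_\mu(x,r))\le2^{-k}$ on $A_k$ for all large $k$.

\medskip\noindent$-$ Step 3: \emph{choice of the parameters.}
Suppose that $w$ tends to $0$ at $0$. Take $T=\emptyset$, so that $\nu$ is Lebesgue measure on the unit cube and $\mu\ll\cH^d$. Choose $N_{k-1}$ so large that $w\le2^{-k}$ on $(0,Cm_{k-1}]$. Then \eqref{eq_upper} gives the required bound on $A_k$.

Suppose that $w$ tends to $0$ at $\infty$. At stage $k$, add to $T$ finitely many integers $l$ with $2^{-l}<b_{k-1}$, and let $\lambda_k$ be the resulting value of $2^{d\,\#T}$. Add enough of them that $w\le2^{-k}$ on $[C^{-1}q_k^dk^{-2}m_{k-1}\lambda_k,\infty)$. Next choose $h_k$ such that $2^kh_k\le2^{-l}$ for all $l$ added so far. Finally choose $N_k\ge2k\lambda_k$. Then $\lambda(r)=\lambda_k$ for $b_k\le r\le2^kh_k$, and \eqref{eq_lower} gives the required bound.

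In both cases, \eqref{eq_upper} shows that $\Theta_\mu(x,b_k)\to0$ on $\supp\mu$. The restriction of $\mu$ to any Lipschitz image of $\R^d$ therefore has zero lower density everywhere. By \cite[Lemma 2.7]{BS15}, recalled in Section~\ref{sec_facts}, this restriction is zero.
\end{proof}

\end{document}
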